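\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{sublemma}{Lemma}[theorem]
\newtheorem{question}[theorem]{Question}

\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\GBf}{\mathrm{GB}^{-\mathrm f}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\F}{\mathbb F}
\newcommand{\calM}{\mathcal M}
\newcommand{\ol}{\overline}
\newcommand{\of}{\subseteq}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\tup}[1]{\langle #1\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Eem}{Eem}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\TC}{TC}

\title[Self-embeddings without automorphisms]{Elementary self-embeddings without automorphisms, by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Daghighi, Golshani, Hamkins and Je\v r\'abek that, without the axiom of foundation, the universe can have a nontrivial elementary self-embedding and yet no nontrivial automorphism.
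\end{abstract}

\maketitle

\noindent We shall be concerned with the difference between elementary self-embeddings and automorphisms of the universe of sets. The Kunen inconsistency \cite{Kunen} excludes nontrivial maps of both kinds, but it relies on the axiom of foundation. Daghighi, Golshani, Hamkins and Je\v r\'abek \cite{DGHJ} determined what can happen when that axiom is dropped. Their principal construction \cite[theorem~11]{DGHJ} yields a model with a nontrivial elementary self-embedding and no nontrivial automorphism. It begins in Boffa's anti-foundational theory, with a class of Quine atoms carrying a dense order that is an increasing union of well-orders. The sets of the model are those supported in one of the well-orders, and the classes are selected by a hierarchy of invariance conditions for partial isomorphisms. Comprehension and collection are then recovered from a back-and-forth lemma. We know of no other proof in the literature.

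In this article, we prove the same result (theorem~\ref{Theorem.Main}) by letting the atoms form a free module over the polynomial ring $\F_2[t]$, of which the universe sees only the addition. Multiplication by $t$ induces a map $j$, which is elementary because on any given set it agrees with an external automorphism. The classes are just those definable from $j$. Any automorphism among them acts on the atoms as an invertible scalar, and the only such scalar is~$1$. No anti-foundation axiom or back-and-forth argument is needed, and since no sets are omitted, collection is inherited directly from the ground model. After the proof, we recover the uniform formulation of elementarity given in \cite{DGHJ} (theorem~\ref{Theorem.Uniform}), and obtain the other patterns of self-embeddings found there by changing the ring (theorem~\ref{Theorem.Rings}).

Several of our tools are borrowed. From \cite{DGHJ} we take the coding of a structure on Quine atoms by ill-founded sets, the recursive extension of maps from the atoms to the universe, and the use of automorphisms to establish elementarity. The verification of the axioms is Rieger's \cite{Rieger} (see also \cite{Aczel}). Building a universe from tagged sets is a standard device; compare \cite[section~2]{HamkinsYao}, and see Enayat \cite{Enayat} for related completions of graphs, used to prescribe the external automorphism group of a model. Vector spaces of atoms go back to L\"auchli \cite{Lauchli}, and the calculation in lemma~\ref{Lemma.Scalar} is the classical one showing that the center of a general linear group consists of scalars.

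\section{Theories and meta-mathematical conventions}

Following \cite{DGHJ}, we write $\GBf$ for G\"odel--Bernays set theory without foundation, with separation and collection for classes, and $\AC$ for the axiom of choice for sets. A \emph{Quine atom} is a set $a=\{a\}$. A class $j\colon V\to V$ of a model is \emph{elementary} if it preserves each formula of the first-order language $\{\in\}$, the formulas being those of the meta-theory.

All our constructions take place inside an arbitrary model of $\ZFC$, the \emph{ground model}, and in particular all recursions and inductions on rank are carried out there. Proper-class structures and maps are understood to be definable in the ground model with parameters, and assertions about all such maps are schemes.

\section{A universe whose atoms form a vector space}

Let $R=\F_2[t]$, and let $A$ be the free $R$-module with basis $e_\alpha$, for $\alpha\in\Ord$. We write $a(\alpha)$ for the coefficient of $e_\alpha$ in $a$, and $A_\gamma$ for the submodule spanned by $\{e_\alpha:\alpha<\gamma\}$. Each $A_\gamma$ is a set, and every subset of $A$ is contained in one of them. Note that $A$ is also a vector space over $\F_2$, with basis the vectors $t^ne_\alpha$. Let us build a universe that remembers only this additive structure.

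\begin{theorem}\label{Theorem.Universe}
Work in $\ZFC$. There is a class structure $\tup{M,E}$ with the following properties, where $x_E=\{y:y\mathrel E x\}$.
\begin{enumerate}
\item\label{item:full} The map $x\mapsto x_E$ is a bijection from $M$ to the class of subsets of~$M$.
\item\label{item:definable} The Quine atoms of $\tup{M,E}$ are the elements of $A$, and their addition is definable in $\tup{M,E}$ without parameters.
\item\label{item:lift} Every additive injection $g\colon A\to A$ has a unique extension $\ol g\colon M\to M$ satisfying
\begin{equation}\label{eq:lift}\tag{$*$}
\ol g(x)_E=\ol g[x_E]\qquad\text{for all }x\in M.
\end{equation}
Moreover, $\ol{g\circ h}=\ol g\circ\ol h$, and $\ol g$ is an automorphism of $\tup{M,E}$ whenever $g$ is a permutation.
\item\label{item:support} For each $x\in M$ there is an ordinal $\gamma$ such that $\ol g(x)$ depends only on $g\restrict A_\gamma$.
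\end{enumerate}
\end{theorem}

\begin{proof}
A \emph{point} is a pair $\tup{0,\{a\}}$ with $a\in A$, and we identify it with $a$. A \emph{line} is a pair $\tup{0,\{a,b,a+b\}}$ with $a,b\in A$ distinct and nonzero. Declare the members of such a point $a$ and such a line $\ell$ to be
$$a_E=\{a\},\qquad \ell_E=\{\ell,a,b,a+b\}.$$
Define $M$ by recursion on rank to consist of the points, the lines, and the pairs $\tup{1,u}$ for which $u\of M$ is a set not of either displayed form. Put $\tup{1,u}_E=u$. Statement~(\ref{item:full}) holds by construction.

The members of $\tup{1,u}$ have lower rank than it does, so the self-membered objects are exactly the points and lines, and the Quine atoms are exactly the points. The vector $0$ is the only atom on no line, and the sum of two distinct nonzero atoms is the third atom on the line through them. Together with $a+0=a$ and $a+a=0$, this gives~(\ref{item:definable}).

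For (\ref{item:lift}), let $\ol g(\tup{0,s})=\tup{0,g[s]}$ on points and lines. This obeys \eqref{eq:lift}, and it is forced, since the image of the line through $a$ and $b$ must be a self-membered object containing $g(a)$ and $g(b)$. On the remaining objects, \eqref{eq:lift} defines $\ol g$ uniquely by recursion on rank, in view of~(\ref{item:full}). Uniqueness implies $\ol{\id}=\id$ and $\ol{g\circ h}=\ol g\circ\ol h$. So if $g$ is a permutation, then $\ol g$ is a bijection obeying \eqref{eq:lift}, that is, an automorphism.

For (\ref{item:support}), assign to $\tup{0,s}$ the least $\gamma$ with $s\of A_\gamma$, and to $\tup{1,u}$ the supremum of the ordinals assigned to the elements of $u$. These ordinals work, by \eqref{eq:lift} and induction on rank.
\end{proof}

\section{Elementary embeddings without automorphisms}

We may now prove the theorem of Daghighi, Golshani, Hamkins and Je\v r\'abek.

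\begin{theorem}\label{Theorem.Main}
If\/ $\ZFC$ is consistent, then $\GBf+\AC$ has a model in which some class is a nontrivial elementary embedding $j\colon V\to V$, while the only class that is an automorphism of $V$ is the identity.
\end{theorem}

\begin{proof}
Form $\tup{M,E}$ in any ground model. Let $\sigma\colon A\to A$ be the map $\sigma(a)=ta$, and let $j=\ol\sigma$. Our model $\calM$ has $\tup{M,E}$ as its first-order part, and its classes are those definable with parameters in $\tup{M,E,j}$.

The axioms follow from theorem~\ref{Theorem.Universe}(\ref{item:full}). Extensionality is the injectivity of $x\mapsto x_E$. For pairing, union, power set and separation, the required members form a subset of $M$ in the ground model, and this subset is $x_E$ for some $x$. In the same way, the ground model supplies a set of witnesses for each instance of collection, and a transversal for each family of disjoint nonempty sets. Here we use that every class of $\calM$ is definable in the ground model. Infinity is witnessed by $\omega^*$, where recursively $(\alpha^*)_E=\{\beta^*:\beta<\alpha\}$. Class comprehension holds because definitions can be substituted into definitions. Thus $\calM\models\GBf+\AC$.

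\begin{sublemma}\label{Lemma.Elementary}
The class $j$ is a nontrivial elementary embedding of $\tup{M,E}$ into itself.
\end{sublemma}

\begin{proof}
It is nontrivial since $j(e_0)=te_0$. Given $x_1,\dots,x_n\in M$, choose $\gamma$ as in theorem~\ref{Theorem.Universe}(\ref{item:support}) for all of them. Permute the $\F_2$-basis of $A$ by
$$\cdots\mapsto t^2e_{\gamma+\alpha}\mapsto te_{\gamma+\alpha}\mapsto e_{\gamma+\alpha}\mapsto e_\alpha\mapsto te_\alpha\mapsto t^2e_\alpha\mapsto\cdots$$
for each $\alpha<\gamma$, fixing the other basis vectors. The resulting additive permutation $g$ agrees with $\sigma$ on $A_\gamma$. Hence $j$ agrees with the automorphism $\ol g$ at $x_1,\dots,x_n$, and so it preserves every formula about them.
\end{proof}

\begin{sublemma}\label{Lemma.Scalar}
Every additive map $\pi\colon A\to A$ that is a class of $\calM$ is multiplication by an element of $R$.
\end{sublemma}

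\begin{proof}
Choose $\gamma>0$ as in theorem~\ref{Theorem.Universe}(\ref{item:support}) for the parameters defining $\pi$. For any $\beta\ge\gamma$ and $v\in A_\beta$, consider the transvection
$$\tau(a)=a+a(\beta)v.$$
It is additive, is its own inverse, commutes with $\sigma$, and fixes $A_\gamma$ pointwise. So $\ol\tau$ is an automorphism of $\tup{M,E,j}$ fixing the parameters, and therefore $\tau$ commutes with $\pi$. Writing $p_\beta$ for the coefficient of $e_\beta$ in $\pi(e_\beta)$, we have
$$\pi(e_\beta)+\pi(v)=\pi(\tau(e_\beta))=\tau(\pi(e_\beta))=\pi(e_\beta)+p_\beta v.$$
Thus $\pi(v)=p_\beta v$ for all $v\in A_\beta$. Taking $v=e_0$ shows that $p_\beta$ does not depend on $\beta$, and the $A_\beta$ exhaust $A$.
\end{proof}

Finally, suppose that a class $k$ of $\calM$ is an automorphism of the universe. By theorem~\ref{Theorem.Universe}(\ref{item:definable}), it restricts to an additive permutation of $A$, which by lemma~\ref{Lemma.Scalar} is multiplication by some $p\in\F_2[t]$. Since $e_0$ is in the range, $p$ is invertible, and so $p=1$. Thus $k$ fixes every atom. Being an automorphism, it obeys \eqref{eq:lift}, and so $k=\id$ by the uniqueness in theorem~\ref{Theorem.Universe}(\ref{item:lift}).
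\end{proof}

\section{Elementarity as a single assertion}

The proof of theorem~\ref{Theorem.Main} is complete, with elementarity understood as a scheme. It is pointed out in \cite{DGHJ} that the scheme can be derived from one second-order assertion, and we should like to record that this refinement holds in our model as well. By the \emph{class-formation operations} we mean G\"odel's finitely many operations, which generate from given classes the relations definable from them and $\in$ without set parameters. A map $h$ \emph{preserves} a class $X$ if $x\in X\leftrightarrow h(x)\in X$ for all $x\in\dom(h)$.

\begin{theorem}\label{Theorem.Uniform}
For a suitable formula $\Phi(X)$, the model $\calM$ satisfies the sentence asserting that the classes with property $\Phi$ are closed under the class-formation operations and are all preserved by $j$.
\end{theorem}

\begin{proof}
In $\calM$, call an $\in$-isomorphism between transitive sets \emph{additive} if the atoms in its domain form a subgroup of $A$ on which it respects addition. Let $\Phi(X)$ say that every additive isomorphism preserves $X$.

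Suppose that $g$ is either $\sigma$ or an additive permutation of $A$, so that $\ol g$ is injective. For any $x$ and all large $\gamma$, the restriction of $\ol g$ to $\TC(\{x\})\cup A_\gamma$, computed in $\calM$, is a set of $\calM$ by theorem~\ref{Theorem.Universe}(\ref{item:full}), and is an additive isomorphism by \eqref{eq:lift}. So a class with property $\Phi$ is preserved by $j$ and by all the automorphisms $\ol g$.

Conversely, let $h$ be an additive isomorphism, and let $B$ be the group of atoms in its domain. Take an infinite cardinal $\kappa>|B|,|R|$ with $B\cup h[B]\of A_\kappa$. Both $B$ and $h[B]$ have codimension $\kappa$ in $A_\kappa$ over $\F_2$. So $h\restrict B$ extends to an additive permutation of $A_\kappa$, and then, fixing the remaining basis vectors, to an additive permutation $g$ of $A$. The uniqueness argument of theorem~\ref{Theorem.Universe}(\ref{item:lift}), applied on the transitive set $\dom(h)$, shows that $\ol g$ extends $h$.

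Hence $\Phi(X)$ holds exactly when $X$ is preserved by all the automorphisms $\ol g$, and this property passes to anything definable from such classes without set parameters.
\end{proof}

\section{Other rings of scalars}

Let us close by varying the ring. As in \cite{DGHJ}, we write $\Aut(V)$ and $\Eem(V)$ for the collections of those classes of a model that are automorphisms and elementary self-embeddings of its universe, respectively.

\begin{theorem}\label{Theorem.Rings}
For every integral domain $R$ of characteristic $2$ in the ground model, there is a model of $\GBf+\AC$ in which $\Eem(V)$ is isomorphic to the multiplicative monoid $R\setminus\{0\}$, with $\Aut(V)$ corresponding to the group of units.
\end{theorem}

\begin{proof}
Build $A$ and $M$ from $R$ as before. For $r\ne0$, let $j_r$ extend multiplication by $r$ according to \eqref{eq:lift}, and take the classes definable with parameters from $E$ and finitely many $j_r$. The proofs of the axioms and of lemma~\ref{Lemma.Scalar} are unchanged. By the codimension argument above, multiplication by $r$ agrees on each $A_\gamma$ with an additive permutation, so $j_r$ is elementary. Also, $j_{rs}=j_r\circ j_s$, and $j_r$ is onto just in case $r$ is a unit.

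If a class $k$ is an elementary self-embedding, then by lemma~\ref{Lemma.Scalar} it agrees on $A$ with a unique $j_r$. To conclude that $k=j_r$, we check \eqref{eq:lift} by the argument of \cite[theorem~1]{DGHJ}. Kunen's theorem \cite{Kunen} states that an elementary self-embedding is trivial whenever $\ZFC$ holds in the language expanded by it. Applied to the well-founded sets, this shows that $k$ fixes the ordinals. Now if $f$ maps an ordinal $\alpha$ onto $x$, then $k(f)$ maps $\alpha$ onto $k(x)$, and $k(f)(\xi)=k(f(\xi))$ for $\xi<\alpha$. So $k(x)=k[x]$, as required.
\end{proof}

The four patterns listed in \cite[section~5]{DGHJ} therefore arise from a single construction.
\begin{enumerate}
\item For $R=\F_2$, we have $\{\id\}=\Aut(V)=\Eem(V)$.
\item For $R=\F_4$, we have $\{\id\}\subsetneq\Aut(V)=\Eem(V)$.
\item For $R=\F_2[t]$, we have $\{\id\}=\Aut(V)\subsetneq\Eem(V)$.
\item For $R=\F_4[t]$, we have $\{\id\}\subsetneq\Aut(V)\subsetneq\Eem(V)$.
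\end{enumerate}
Every group occurs as $\Aut(V)$, by \cite[theorem~12]{DGHJ}, and theorem~\ref{Theorem.Rings} suggests the corresponding problem for embeddings.

\begin{question}
Which monoids occur as $\Eem(V)$ in a model of $\GBf+\AC$?
\end{question}

\end{document}
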